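# On the large system approximation of the mutual information of MIMO systems with MMSE receivers: a first moment proof

Claude

*Autonomous unpublished manuscript*

### Abstract

This paper concerns the ergodic mutual information (EMI) of a bi-correlated Rayleigh MIMO channel with $t$ transmit antennas and an MMSE receiver. Artigue and Loubaton proved that an explicit deterministic formula approximates this quantity with an absolute error $O(1/t)$, and hence a relative error $O(1/t^2)$. We give a short, self-contained proof. The rate of one stream is written as an integral over the power of that stream, with an integrand that is affine in one entry of a resolvent. Only the mean of the resolvent is then needed, and a single covariance bound provides it. The argument gives an error $O(1/t^2)$ for each stream separately, holds for all numbers of antennas, and allows singular covariance matrices.

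## I. INTRODUCTION

When a MIMO receiver applies an MMSE filter and decodes the streams separately, the achievable ergodic rate is $I_{mmse}=\sum_{j=1}^t\mathbb E\log(1+\beta_j)$, where $\beta_j$ is the SINR of stream $j$. For correlated channels this expression is hard to optimize, so precoder design relies on large system approximations. Replacing each $\beta_j$ by its deterministic equivalent leaves an error of order one, which matters for small arrays.

The term of order one was computed for i.i.d. channels by Kumar, Caire and Moustakas [7]. For the Kronecker model it was obtained by Moustakas, Kumar and Caire [9] with the replica method, and independently by Artigue and Loubaton. The latter authors proved in [1, Theorem 1] that the corrected approximation $\overline I_{mmse}$ satisfies
$$I_{mmse}=\overline I_{mmse}+O(1/t).$$
We know of no other rigorous proof for general transmit correlation. The proof in [1] expands the logarithm of a diagonal resolvent entry around its mean. It requires the bias of this entry, two expansions of its variance, a sharp bound on its third moment, moment bounds up to order eight, and a truncation of the logarithm. It also uses resolvent estimates from [6] and [4].

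In this paper we do not expand the logarithm. We start from
$$\log(1+\beta_j)=\int_0^1\frac{\beta_j}{1+s\beta_j}\,ds=\int_0^1\Big(1-\frac1{1+s\beta_j}\Big)\frac{ds}{s}. \tag{1}$$
The quantity $1/(1+s\beta_j)$ is a diagonal resolvent entry of the channel whose column $j$ is multiplied by $\sqrt s$, and this channel is again of Kronecker type. It therefore suffices to know the *mean* of the resolvent up to $O(1/t^2)$ in spectral norm. The correction term in $\overline I_{mmse}$ comes from the shift, of size $1/t$, that the rescaling causes in a scalar fixed point. No variance or higher moment has to be evaluated, and no random matrix result is quoted.

Several ingredients have earlier sources. Identity (1) is the Gaussian case of the relation between mutual information and MMSE [5]. It is also a differential form of the observation of McKay, Collings and Tulino [8] that $\log(1+\beta_j)$ is a difference of two log-determinants. Inserting the $O(1/t)$ estimate of [6] into each of these $t$ differences would only give a total error $O(1)$. Rescaling a column and linearizing the fixed point equations is an idea of [9]. There it is used at $s=0$ to find the mean SINR, which is then combined with a replica computation of the variance. Our integration by parts is the standard one of [6]. The covariance identity that replaces the Poincaré–Nash inequality is classical [3], and identities of this kind are used in [2] to bound expected resolvents in spectral norm. Our contribution is to combine these ideas along the whole path $0<s\le1$, so that first moments suffice.

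Section II gives the model. Section III states and proves the approximation theorem. Section IV recalls how the structure of the optimal precoders follows from the formula. The resolvent estimate is proved in the Appendix.

**General Notations.** Bold letters denote vectors and matrices, $(\cdot)^H$ is the conjugate transpose, and $\|\cdot\|$ is the Euclidean or spectral norm. Logarithms are natural. We write $O(z)$ for a quantity bounded in modulus by $Cz$, where $C$ depends only on the number $m$ in (4) below.

## II. PROBLEM STATEMENT

The channel between the $t$ transmit antennas and the $r$ receive antennas is
$$\mathbf H=\frac1{\sqrt t}\,\mathbf C_R^{1/2}\,\mathbf X\,\mathbf C_T^{1/2}, \tag{2}$$
where the $r\times t$ matrix $\mathbf X$ has i.i.d. $\mathcal{CN}(0,1)$ entries. The matrices $\mathbf C_T$ and $\mathbf C_R\neq\mathbf 0$ are deterministic and positive semidefinite. With noise variance $\sigma^2>0$, the SINRs and the EMI are given by
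$$\frac1{1+\beta_j}=\Big[\big(\mathbf I+\sigma^{-2}\mathbf H^H\mathbf H\big)^{-1}\Big]_{j,j},\qquad I_{mmse}=\sum_{j=1}^t\mathbb E\log(1+\beta_j). \tag{3}$$
We assume only that, for some $m\ge1$,
$$\|\mathbf C_T\|\le m,\qquad \sigma^{-2}\|\mathbf C_R\|\le m,\qquad r\le mt. \tag{4}$$
In [1], $\sigma^2$ is fixed, $t/r\to c\in(0,\infty)$, and the covariance matrices are uniformly bounded. Hence (4) holds there with $m$ independent of $t$.

A $t\times t$ precoder $\mathbf K$ replaces $\mathbf H$ by $\mathbf H\mathbf K$. By the unitary invariance of $\mathbf X$, this amounts in law to replacing $\mathbf C_T$ by $\mathbf K^H\mathbf C_T\mathbf K$. We therefore take $\mathbf K=\mathbf I$ until Section IV.

## III. DERIVATION OF THE LARGE SYSTEM APPROXIMATION OF $I_{mmse}$

The approximation is built from the system
$$\delta=\frac1t\mathrm{Tr}(\mathbf C_T\mathbf T_T),\qquad \tilde\delta=\frac1t\mathrm{Tr}(\mathbf C_R\mathbf T_R), \tag{5}$$
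where
$$\mathbf T_T=\big[\sigma^2(\mathbf I+\tilde\delta\mathbf C_T)\big]^{-1},\qquad \mathbf T_R=\big[\sigma^2(\mathbf I+\delta\mathbf C_R)\big]^{-1},$$
and from the numbers $\gamma=\frac1t\mathrm{Tr}(\mathbf C_T^2\mathbf T_T^2)$ and $\tilde\gamma=\frac1t\mathrm{Tr}(\mathbf C_R^2\mathbf T_R^2)$.

It is convenient to put $\mathbf A=\mathbf C_T$, $\mathbf B=\sigma^{-2}\mathbf C_R$ and, for $x,y\ge0$,
$$\mathbf S(x)=(\mathbf I+x\mathbf A)^{-1},\qquad \phi(x)=\frac1t\mathrm{Tr}\,\mathbf A\mathbf S(x),\qquad \psi(y)=\frac1t\mathrm{Tr}\,\mathbf B(\mathbf I+y\mathbf B)^{-1}.$$
By (4), the functions $\phi$, $\psi$ and their first two derivatives are $O(1)$ on $[0,\infty)$. System (5) reads $\sigma^2\delta=\phi(\tilde\delta)$, $\tilde\delta=\psi(\sigma^2\delta)$, and we have
$$\sigma^2\mathbf T_T=\mathbf S(\tilde\delta),\qquad \phi'(\tilde\delta)=-\sigma^4\gamma,\qquad \psi'(\sigma^2\delta)=-\tilde\gamma. \tag{6}$$

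We need two propositions. The first says that the fixed point is stable.

*Proposition 1:* System (5) has a unique nonnegative solution, and $0<\tilde\delta\le m^2$. Moreover, $1-\sigma^4\gamma\tilde\gamma\ge(1+m^2)^{-1}$, and
$$|x-\tilde\delta|\le(1+m^2)\,\big|x-\psi(\phi(x))\big|\qquad\text{for all }x\ge0. \tag{7}$$

**Proof.** Let $g=\psi\circ\phi$. In terms of the nonzero eigenvalues $d_i$ of $\mathbf A$ and $\tilde d_k$ of $\mathbf B$,
$$g(x)=\frac1t\sum_k\Big(\frac1{\tilde d_k}+\sum_i\frac1{t\,(x+1/d_i)}\Big)^{-1}.$$
The harmonic mean of positive numbers is a concave function of them, so $g$ is concave. Since $0<g\le\psi(0)\le m^2$, it has a fixed point $\tilde\delta\in(0,\psi(0)]$. Since $\phi(0)\le m$,
$$g(0)\ge\frac{\psi(0)}{1+m^2}\ge\frac{\tilde\delta}{1+m^2}.$$
The function $x-g(x)$ is convex and vanishes at $\tilde\delta$. The slope of its chord from $\tilde\delta$ to $x$ is therefore smallest at $x=0$:
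$$\frac{x-g(x)}{x-\tilde\delta}\ge\frac{g(0)}{\tilde\delta}\ge\frac1{1+m^2}\qquad(x\ge0,\ x\ne\tilde\delta).$$
This gives (7) and uniqueness. Letting $x\to\tilde\delta$ and using (6) gives the bound on $1-\sigma^4\gamma\tilde\gamma$. ∎

The second proposition contains all the probability that we use. It is proved in the Appendix.

*Proposition 2:* Let $\mathbf L$ and $\tilde{\mathbf L}$ be any deterministic $t\times t$ and $r\times r$ matrices such that $\mathbf A=\mathbf L^H\mathbf L$ and $\mathbf B=\tilde{\mathbf L}\tilde{\mathbf L}^H$ have norm at most $m$. Put
$$\mathbf Y=t^{-1/2}\tilde{\mathbf L}\mathbf X\mathbf L,\qquad \mathbf G=(\mathbf I+\mathbf Y^H\mathbf Y)^{-1},\qquad \tilde{\mathbf G}=(\mathbf I+\mathbf Y\mathbf Y^H)^{-1},$$
and let $x=\frac1t\mathbb E\,\mathrm{Tr}(\mathbf B\tilde{\mathbf G})$ and $y=\frac1t\mathbb E\,\mathrm{Tr}(\mathbf A\mathbf G)$. Then, for all $\mathbf v\in\mathbb C^t$ and $\tilde{\mathbf v}\in\mathbb C^r$,
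$$\big\|\big(\mathbb E\mathbf G-(\mathbf I+x\mathbf A)^{-1}\big)\mathbf v\big\|\le\frac{m^3}{t^2}\|\mathbf A\mathbf v\|,\qquad \big\|\big(\mathbb E\tilde{\mathbf G}-(\mathbf I+y\mathbf B)^{-1}\big)\tilde{\mathbf v}\big\|\le\frac{m^3}{t^2}\|\mathbf B\tilde{\mathbf v}\|. \tag{8}$$

We now state the main result. The quantity $\overline I_{mmse}$ below is that of [1, Eq. (25)].

*Theorem 1:* Let $\kappa=\tilde\gamma/(1-\sigma^4\gamma\tilde\gamma)$, and define $\overline I_{mmse}=\sum_{j=1}^t\overline I_j$ with
$$\overline I_j=-\log\big(\sigma^2\mathbf T_{T,j,j}\big)+\frac{\kappa}{2t\,\tilde\delta^2}\left(1-\frac{\big((\sigma^2\mathbf T_T)^2\big)_{j,j}}{\sigma^2\mathbf T_{T,j,j}}\right)^2. \tag{9}$$
Under (4), $\mathbb E\log(1+\beta_j)=\overline I_j+O(1/t^2)$ for every $j$. In particular,
$$I_{mmse}=\overline I_{mmse}+O(1/t). \tag{10}$$

**Proof.** Fix $j$ and write $\beta=\beta_j$. All estimates below are uniform in $s\in(0,1]$.

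*Step 1: rescaling one column.* For a positive semidefinite $t\times t$ matrix $\mathbf M$, let
$$b[\mathbf M]=\frac1{[(\mathbf I+\mathbf M)^{-1}]_{j,j}}-1\ \ge0.$$
Let $\mathbf M'$ be $\mathbf M$ without row and column $j$, and let $\mathbf c$ be column $j$ of $\mathbf M$ without its entry $j$. The Schur complement formulas give
$$b[\mathbf M]=\mathbf M_{j,j}-\mathbf c^H(\mathbf I+\mathbf M')^{-1}\mathbf c,\qquad \det(\mathbf I+\mathbf M)=(1+b[\mathbf M])\det(\mathbf I+\mathbf M').$$
Let $\mathbf J_s$ be the identity matrix with entry $(j,j)$ replaced by $\sqrt s$. It follows that
$$b[\mathbf J_s\mathbf M\mathbf J_s]=s\,b[\mathbf M],\qquad \det(\mathbf I+\mathbf J_s\mathbf M\mathbf J_s)=\frac{1+s\,b[\mathbf M]}{1+b[\mathbf M]}\,\det(\mathbf I+\mathbf M). \tag{11}$$

We use (11) for $\mathbf M=\sigma^{-2}\mathbf H^H\mathbf H$, where $b[\mathbf M]=\beta$, and for $\mathbf M=x\mathbf A$, where we write
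$$b(x)=b[x\mathbf A]=\frac1{\mathbf S_{j,j}(x)}-1.$$
On $[0,m^2]$ we have $\mathbf S_{j,j}\ge(1+m^3)^{-1}$, $|\mathbf S_{j,j}'|\le m$ and $|\mathbf S_{j,j}''|\le2m^2$. So $b$, $b'$ and $b''$ are $O(1)$ on this interval.

Apply Proposition 2 to $\mathbf Y=\sigma^{-1}\mathbf H\mathbf J_s$, that is, with $\tilde{\mathbf L}=\mathbf B^{1/2}$ and $\mathbf L=\mathbf A^{1/2}\mathbf J_s$. The matrix $\mathbf A$ of the proposition becomes $\mathbf A_s=\mathbf J_s\mathbf A\mathbf J_s$. Call $x_s\in[0,m^2]$ and $y_s\ge0$ the two expected traces. By (11),
$$\mathbf G_{j,j}=\frac1{1+s\beta},\qquad \big[(\mathbf I+x_s\mathbf A_s)^{-1}\big]_{j,j}=\frac1{1+s\,b(x_s)}.$$
The $j$th coordinate vector satisfies $\|\mathbf A_s\mathbf e_j\|\le m\sqrt s$. By (8), the expectation of the first quantity thus differs from the second by $O(\sqrt s/t^2)$. Subtracting both from $1$ and dividing by $s$, we get
$$\mathbb E\,\frac\beta{1+s\beta}=\frac{b(x_s)}{1+s\,b(x_s)}+O\Big(\frac1{t^2\sqrt s}\Big). \tag{12}$$

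*Step 2: the shift of the fixed point.* Take the logarithmic derivative in $x$ of the determinant identity (11) with $\mathbf M=x\mathbf A$. This gives
$$\frac1t\mathrm{Tr}\,\mathbf A_s(\mathbf I+x\mathbf A_s)^{-1}=\phi(x)-\frac{w_s(x)}t,\qquad w_s=\frac{(1-s)\,b'}{(1+b)(1+sb)},$$
and $w_s$, $w_s'$ are $O(1)$ on $[0,m^2]$. The two matrix errors in (8) have spectral norm $O(1/t^2)$. Taking their normalized traces against $\mathbf A_s$ and $\mathbf B$ yields
$$y_s=\phi(x_s)-\frac{w_s(x_s)}t+O(1/t^2),\qquad x_s=\psi(y_s)+O(1/t^2). \tag{13}$$
In particular $x_s-\psi(\phi(x_s))=O(1/t)$. By (7), $x_s-\tilde\delta=O(1/t)$, and then $y_s-\sigma^2\delta=O(1/t)$ by (13). We can therefore linearize (13), using (6):
$$y_s-\sigma^2\delta=-\sigma^4\gamma\,(x_s-\tilde\delta)-\frac{w_s(\tilde\delta)}t+O(1/t^2),\qquad x_s-\tilde\delta=-\tilde\gamma\,(y_s-\sigma^2\delta)+O(1/t^2).$$
Since $1-\sigma^4\gamma\tilde\gamma\ge(1+m^2)^{-1}$, this system gives
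$$x_s-\tilde\delta=\frac\kappa t\,w_s(\tilde\delta)+O(1/t^2). \tag{14}$$

*Step 3: integration.* From now on $b$, $b'$ and $\mathbf S$ are evaluated at $\tilde\delta$. Expanding the deterministic term of (12) to first order around $\tilde\delta$ and using (14), we obtain
$$\mathbb E\,\frac\beta{1+s\beta}=\frac b{1+sb}+\frac\kappa t\,\frac{(b')^2}{1+b}\,\frac{1-s}{(1+sb)^3}+O\Big(\frac1{t^2\sqrt s}\Big).$$
The error is integrable on $(0,1]$, and $\int_0^1(1-s)(1+sb)^{-3}\,ds=\frac1{2(1+b)}$. By (1) and Tonelli's theorem,
$$\mathbb E\log(1+\beta)=\log(1+b)+\frac\kappa{2t}\Big(\frac{b'}{1+b}\Big)^2+O(1/t^2).$$
Finally, $1+b=1/\mathbf S_{j,j}$ and $-\mathbf S'=\mathbf A\mathbf S^2=(\mathbf S-\mathbf S^2)/\tilde\delta$. Hence
$$\frac{b'}{1+b}=\frac1{\tilde\delta}\Big(1-\frac{(\mathbf S^2)_{j,j}}{\mathbf S_{j,j}}\Big).$$
As $\mathbf S=\sigma^2\mathbf T_T$, this is (9). Summing over $j$ gives (10). ∎

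*Remark 1:* We have
$$\overline I_{mmse}\ge\mathrm{Tr}(\mathbf I-\mathbf S)\ge\frac{\tilde\delta\,\mathrm{Tr}\,\mathbf A}{1+m^3},\qquad \tilde\delta\ge\frac{\frac1t\mathrm{Tr}\,\mathbf B}{1+m^2}.$$
If $\frac1t\mathrm{Tr}\,\mathbf A$ and $\frac1t\mathrm{Tr}\,\mathbf B$ are bounded away from zero, as in [1], then $\overline I_{mmse}$ is at least a constant times $t$. The relative error is then of order at most $1/t^2$.

## IV. STRUCTURE OF OPTIMAL PRECODERS

For completeness, we derive from (9) the design result [1, Theorem 2]. The argument is that of [1] in condensed form.

Let $\mathbf C_T=\mathbf U\mathbf D\mathbf U^H$ be positive definite, with eigenvalues $d_1\ge\dots\ge d_t$. Write $\overline I_{mmse}(\mathbf K)$ for the approximation with $\mathbf C_T$ replaced by $\mathbf K^H\mathbf C_T\mathbf K$. For $\boldsymbol\Lambda=\mathrm{Diag}(\lambda_1,\dots,\lambda_t)\ge0$, let
$$F(\boldsymbol\Lambda)=\sum_{j=1}^t\log(1+\lambda_j\tilde\delta)+\frac12\,\frac{\sigma^4\gamma\tilde\gamma}{1-\sigma^4\gamma\tilde\gamma},$$
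where $\tilde\delta$, $\gamma$ and $\tilde\gamma$ are computed with $\boldsymbol\Lambda$ in place of $\mathbf C_T$.

*Theorem 2:* If $\boldsymbol\Lambda_{opt}$ maximizes $F$ subject to $\mathrm{Tr}(\mathbf D^{-1}\boldsymbol\Lambda)\le t$, then $\mathbf K_{opt}=\mathbf U\mathbf D^{-1/2}\boldsymbol\Lambda_{opt}^{1/2}$ maximizes $\overline I_{mmse}(\mathbf K)$ subject to $\mathrm{Tr}(\mathbf K\mathbf K^H)\le t$.

**Proof.** Let $\mathbf K$ be admissible, and let $\boldsymbol\Lambda$ list the eigenvalues of $\mathbf K^H\mathbf C_T\mathbf K$ in decreasing order. The parameters $\tilde\delta,\gamma,\tilde\gamma$ of $\mathbf K$ depend only on $\boldsymbol\Lambda$. Put $\mathbf S=(\mathbf I+\tilde\delta\,\mathbf K^H\mathbf C_T\mathbf K)^{-1}$. Hadamard's inequality gives $-\sum_j\log\mathbf S_{j,j}\le-\log\det\mathbf S$. Since $\mathbf S_{j,j}^2\le(\mathbf S^2)_{j,j}\le\mathbf S_{j,j}$, we also have
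$$\sum_j\Big(1-\frac{(\mathbf S^2)_{j,j}}{\mathbf S_{j,j}}\Big)^2\le\sum_j(1-\mathbf S_{j,j})^2\le\mathrm{Tr}\big[(\mathbf I-\mathbf S)^2\big]=t\,\tilde\delta^2\sigma^4\gamma.$$
Thus $\overline I_{mmse}(\mathbf K)\le F(\boldsymbol\Lambda)$, with equality when $\mathbf K^H\mathbf C_T\mathbf K$ is diagonal.

The trace of a product of two Hermitian matrices is at least the sum of the products of their eigenvalues taken in opposite orders [10, Ch. 9]. The matrix $\mathbf P=\mathbf C_T^{1/2}\mathbf K\mathbf K^H\mathbf C_T^{1/2}$ has eigenvalues $\lambda_j$, so
$$t\ge\mathrm{Tr}(\mathbf K\mathbf K^H)=\mathrm{Tr}(\mathbf C_T^{-1}\mathbf P)\ge\mathrm{Tr}(\mathbf D^{-1}\boldsymbol\Lambda).$$
Hence $\overline I_{mmse}(\mathbf K)\le F(\boldsymbol\Lambda_{opt})$. The precoder $\mathbf K_{opt}$ is admissible and attains this bound, because $\mathbf K_{opt}^H\mathbf C_T\mathbf K_{opt}=\boldsymbol\Lambda_{opt}$. ∎

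## V. CONCLUDING REMARKS

The proof of Theorem 1 reduces the expected logarithm to expected resolvents of a family of Kronecker channels. The correction term, which in [1] arises from a variance, is here the integral of the fixed point shift (14). Since the constant depends only on $m$, the estimate is uniform over all precoders with $\|\mathbf K^H\mathbf C_T\mathbf K\|\le m$. This includes singular ones, such as the antenna selection schemes studied in [1].

## APPENDIX: PROOF OF PROPOSITION 2

Let $\xi=\frac1t\mathrm{Tr}(\mathbf B\tilde{\mathbf G})$, so that $x=\mathbb E\xi$. We use the identity $\mathbf I-\mathbf G=\mathbf Y^H\tilde{\mathbf G}\mathbf Y$ and the bounds
$$\|\mathbf G\|,\ \|\tilde{\mathbf G}\|\le1,\qquad \|\mathbf Y\mathbf G\|=\|\tilde{\mathbf G}\mathbf Y\|\le\tfrac12. \tag{15}$$
The last one holds because $\lambda/(1+\lambda^2)\le\frac12$ for every singular value $\lambda$ of $\mathbf Y$. All the functions of $\mathbf X$ differentiated below are smooth and bounded, with bounded first derivatives.

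*An exact equation.* Gaussian integration by parts reads $\mathbb E[\overline X_{k,l}\,\Phi]=\mathbb E[\partial\Phi/\partial X_{k,l}]$, where $\partial/\partial X_{k,l}$ is the complex derivative, which annihilates $\mathbf Y^H$. With $\mathbf E_{k,l}$ denoting the $r\times t$ matrix units,
$$\frac{\partial(\tilde{\mathbf G}\mathbf Y)}{\partial X_{k,l}}=\tilde{\mathbf G}\,\frac{\partial\mathbf Y}{\partial X_{k,l}}\,\big(\mathbf I-\mathbf Y^H\tilde{\mathbf G}\mathbf Y\big)=t^{-1/2}\,\tilde{\mathbf G}\tilde{\mathbf L}\mathbf E_{k,l}\mathbf L\mathbf G.$$
Write $\mathbf Y^H=t^{-1/2}\sum_{k,l}\overline X_{k,l}\,\mathbf L^H\mathbf E_{k,l}^H\tilde{\mathbf L}^H$, and note that $\sum_{k,l}\mathbf E_{k,l}^H\mathbf N\mathbf E_{k,l}=\mathrm{Tr}(\mathbf N)\,\mathbf I$ for every $r\times r$ matrix $\mathbf N$. Then
$$\mathbf I-\mathbb E\mathbf G=\mathbb E\big[\mathbf Y^H\tilde{\mathbf G}\mathbf Y\big]=\mathbb E\big[\xi\,\mathbf A\mathbf G\big]=x\,\mathbf A\,\mathbb E\mathbf G+\mathbf A\boldsymbol\Delta,\qquad \boldsymbol\Delta=\mathbb E\big[(\xi-x)\mathbf G\big].$$
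The matrix $\boldsymbol\Delta$ is Hermitian. Solving for $\mathbb E\mathbf G$ and taking adjoints gives
$$\mathbb E\mathbf G-(\mathbf I+x\mathbf A)^{-1}=-\boldsymbol\Delta\,(\mathbf I+x\mathbf A)^{-1}\mathbf A.$$
The first bound in (8) thus follows once we show that $\|\boldsymbol\Delta\|\le m^3/t^2$. Equivalently, we need
$$\big|\mathrm{Cov}(\xi,\eta)\big|\le m^3/t^2\qquad\text{for }\eta=\mathbf u^H\mathbf G\mathbf u,\quad\|\mathbf u\|=1. \tag{16}$$

*The covariance.* View $\mathbb C^{r\times t}$ as a real Euclidean space with inner product $\langle\mathbf P,\mathbf Z\rangle=\Re\,\mathrm{Tr}(\mathbf P^H\mathbf Z)$. Let $\mathbf X'$ be an independent copy of $\mathbf X$, and put $\mathbf X_\theta=\mathbf X\cos\theta+\mathbf X'\sin\theta$. The Gaussian covariance identity [3] states that
$$\mathrm{Cov}(\xi,\eta)=\frac12\int_0^{\pi/2}\mathbb E\,\big\langle\nabla\xi(\mathbf X),\nabla\eta(\mathbf X_\theta)\big\rangle\,\sin\theta\,d\theta. \tag{17}$$
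To verify it, note that $\dot{\mathbf X}_\theta=d\mathbf X_\theta/d\theta$ is an independent copy of $\mathbf X_\theta$, with real coordinates of variance $\frac12$, and that $\mathbf X=\mathbf X_\theta\cos\theta-\dot{\mathbf X}_\theta\sin\theta$. Integration by parts in $\dot{\mathbf X}_\theta$ gives
$$\frac d{d\theta}\,\mathbb E\big[\xi(\mathbf X)\eta(\mathbf X_\theta)\big]=\mathbb E\big[\xi(\mathbf X)\langle\dot{\mathbf X}_\theta,\nabla\eta(\mathbf X_\theta)\rangle\big]=-\frac{\sin\theta}2\,\mathbb E\big\langle\nabla\xi(\mathbf X),\nabla\eta(\mathbf X_\theta)\big\rangle,$$
and integrating over $[0,\pi/2]$ gives (17).

Differentiating the two resolvents, we find, for every $r\times t$ matrix $\mathbf Z$,
$$\nabla\xi=-2t^{-3/2}\,\tilde{\mathbf L}^H\tilde{\mathbf G}\mathbf B\tilde{\mathbf G}\mathbf Y\mathbf L^H,\qquad \langle\mathbf Z,\nabla\eta\rangle=-2t^{-1/2}\,\Re\big(\mathbf u^H\mathbf G\mathbf Y^H\tilde{\mathbf L}\mathbf Z\mathbf L\mathbf G\mathbf u\big).$$
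By (15), the following bounds hold at every point:
$$\|\nabla\xi\|\le m^2\,t^{-3/2},\qquad |\langle\mathbf Z,\nabla\eta\rangle|\le m\,t^{-1/2}\,\|\mathbf Z\|.$$
Both involve the *spectral* norm, which saves a factor $\sqrt t$ over the Cauchy–Schwarz and Poincaré–Nash inequalities. Taking $\mathbf Z=\nabla\xi(\mathbf X)$ bounds the inner product in (17) by $m^3/t^2$, and (16) follows.

The argument used $t$ only as a normalizing factor, and not as the number of columns. Applying it to $\mathbf Y^H=t^{-1/2}\mathbf L^H\mathbf X^H\tilde{\mathbf L}^H$ exchanges $(\mathbf A,\mathbf G,x)$ with $(\mathbf B,\tilde{\mathbf G},y)$ and gives the second bound in (8). ∎
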